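\documentclass[reprint,amsmath,amssymb]{revtex4-1}
\begin{document}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal Spatial Adiabatic Passage of a Band of Quantum Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically how well atoms spread over a Brillouin zone can be moved between two sublattices of a Lieb lattice while avoiding the third.
For a distorted lattice we find the asymptotically exact minimum of the intermediate population, over all bounded controls of the tunneling amplitudes and energy offsets, and a sweep that attains it.
The distortion is not needed for efficient transport: a power-law sweep of duration $T$ through the Dirac cone has an error of order $1/T$, which no protocol can improve.
With distortion, a composite sequence makes the error exponentially small in $T$, again the best possible order.
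\end{abstract}
\maketitle

Destructive interference can steer a quantum particle past a state that it hardly ever occupies.
The best known example is stimulated Raman adiabatic passage (STIRAP) \cite{Gaubatz,Vitanov}, in which two states $\ket{B}$ and $\ket{C}$ are linked only through a third state $\ket{A}$. In the basis $(A,B,C)$ and with $\hbar=1$,
\begin{equation}
H=\begin{pmatrix} E_A & au & bv\\ au & E_B & 0\\ bv & 0 & E_C\end{pmatrix}. \label{H}
\end{equation}
Here $u(t)$ and $v(t)$ are controls, and $a$ and $b$ are fixed coupling strengths.
For $E_B=E_C$, the dark state $\ket{D}=\cos\theta\ket{B}-\sin\theta\ket{C}$ with $\tan\theta=au/bv$ is an eigenstate, and a slow increase of $u/v$ carries it from $B$ to $C$.
When the three states are separated in space, the process is called spatial adiabatic passage (SAP) \cite{Eckert,Greentree,Menchon}.

Taie \textit{et al.} realized SAP with fermions in an optical Lieb lattice and measured an efficiency of $0.95(2)$ \cite{Taie}.
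Each quasimomentum in their lattice is a copy of Eq.~(\ref{H}) with its own $a$ and $b$, and one pair of controls has to serve all copies.
Since $a$ or $b$ vanishes on the zone boundary, they distorted the lattice to open a gap.
Their work leaves open how empty $A$ can be kept, how fast the error can fall, and whether the distortion is necessary.

Much is known for a single three-level system.
Yuan \textit{et al.} identified STIRAP as the global optimum at long times when $A$ decays and one coupling is bounded \cite{Yuan}.
Wang \textit{et al.} derived the least loss for two bounded couplings by perturbation theory \cite{Wang}, and finite-time optima have followed \cite{Stefanatos}.
For a spread of couplings, there are robust shaped pulses \cite{Laforgue,Song}, composite STIRAP \cite{Torosov,Bruns}, and proofs that adiabatic control of an ensemble converges \cite{Augier}.
Geodesic schedules are a standard way to optimize a chosen measure of adiabaticity \cite{Roland,Rezakhani,Ventura}.
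To our knowledge, none of these works gives the optimum over all controls for a continuum of unequal couplings.

In this paper, we answer the three questions within the tight-binding model.
The key is that a nearly empty $A$ sublattice forces all quasimomenta into dark states with one common value of $u/v$, however rapidly the controls vary.
All results are analytical, and the proofs are given in the Supplementary Information.

\section{Lattice Model}
Let the $A$--$B$ tunneling amplitudes within and between unit cells be $J_{AB}(1\pm\delta)$, and similarly for $A$--$C$, with a fixed distortion $0\le\delta\le1$.
For lattice constant $d$, the Bloch coupling is $-2J_{AB}[\cos(q_xd/2)+i\delta\sin(q_xd/2)]$.
Its phase is constant in time and can be absorbed into the basis.
This gives Eq.~(\ref{H}) with $u=2J_{AB}$, $v=2J_{AC}$ and
\begin{equation}
a^2=\cos^2(q_xd/2)+\delta^2\sin^2(q_xd/2),
\end{equation}
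and the same expression in $q_z$ for $b^2$. The pair $(a,b)$ covers the square $[\delta,1]^2$.

A \emph{protocol} of duration $T$ is any measurable choice of $0\le u(t),v(t)\le\Omega$ and of momentum-independent bounded offsets $E_A(t),E_B(t),E_C(t)$.
The atoms do not interact and all start on $B$.
We write $c_j(\vec q,t)$ for the amplitudes and $\av{\cdot}$ for the average over the momentum distribution, which is uniform for a filled band.
The occupancies are $N_j=\av{|c_j|^2}$ and the error is $\varepsilon=1-N_C(T)$.
The model omits the harmonic trap, direct $B$--$C$ tunneling, and any dependence of $\delta$ on the lattice depth.

\section{Optimal Spatial Adiabatic Passage}
First we take $\delta>0$ and an arbitrary momentum distribution.
We treat two measures of the intermediate amplitude together.
The symbol $\|f\|$ denotes either $\av{|f|^2}^{1/2}$, so that $\|c_A\|^2=N_A$, or the worst case $\max_{\vec q}|f|$.
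Define
\begin{gather}
k_1(x)=\frac{ab}{(b^2+a^2x^2)^{3/2}},\quad k_2(x)=\frac{ab}{(a^2+b^2x^2)^{3/2}},\nonumber\\
L=\int_0^1\big(\|k_1(x)\|+\|k_2(x)\|\big)\,dx. \label{L}
\end{gather}

Our main result is the following.
Take any sequence of protocols with $T\to\infty$ and $\varepsilon\to0$, whose offsets have a bound independent of $T$. Then
\begin{equation}
\liminf_{T\to\infty}\ (\Omega T)^2\,\frac1T\int_0^T\|c_A(t)\|^2dt\ \ge\ L^2. \label{lower}
\end{equation}
No adiabaticity, smoothness or Raman resonance is assumed.
The bound therefore covers detuned sweeps, rapid modulation, and every shortcut to adiabaticity that uses these controls.

The bound is attained by a geodesic sweep in two stages.
First $(u,v)=\Omega(x,1)$ while $x$ rises from $0$ to $1$. Then $(u,v)=\Omega(1,x)$ while $x$ returns to $0$.
In stage $j$ the rate is
\begin{equation}
|\dot x|\,\|k_j(x)\|=L/T. \label{geo}
\end{equation}
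Let $E_B=E_C=0$ and let $E_A$ be any constant.
For every $\gamma>0$, a smoothed version of this sweep satisfies
\begin{equation}
\max_t\|c_A(t)\|\le\frac{L+\gamma}{\Omega T} \label{upper}
\end{equation}
for large $T$, and its error falls faster than any power of $1/T$, uniformly in $\vec q$.
Thus $(L/\Omega T)^2$ is the asymptotic optimum of both the peak and the time-averaged population.

For a single momentum, $L^2=a^{-2}+b^{-2}$, in agreement with Ref.~\cite{Wang}.
For the worst case over the whole zone, we obtain
\begin{equation}
L=\frac1\delta\left(\sqrt2+\frac{4}{3\sqrt3}\ln\frac1\delta\right). \label{closed}
\end{equation}
The first term is what the weakest mode would need if it had the controls to itself.
The logarithm is the cost of sharing them, since modes with different $a/b$ must be transferred at different times.
Equation~(\ref{closed}) applies equally to STIRAP with two Rabi frequencies that are independently uncertain within $[\delta,1]$ of their nominal values.
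Keeping the intermediate population below a small value $p$ then takes a time $L/(\Omega\sqrt p)$ to leading order.

We compare this with the common sine--cosine sweep, $u=\Omega\sin(\pi t/2T)$ and $v=\Omega\cos(\pi t/2T)$.
Its first-order adiabatic amplitude on $A$ reaches $\pi/(2\delta^2\Omega T)$.
The optimal worst-case population is smaller by factors of about $2.6$, $8.8$ and $24$ at $\delta=0.5$, $0.2$ and $0.1$.
For the average over a filled band,
\begin{equation}
2/\delta\le L^2\le180/\delta, \label{filled}
\end{equation}
whereas the corresponding coefficient of the sine--cosine sweep reaches $\pi^2(1+\delta^2)^2/(16\delta^3)$.

The worst-case geodesic sweep also has a guarantee at finite time.
With zero offsets and no smoothing, it satisfies
\begin{equation}
|c_A(t)|^2\le\left(\frac{2L}{\Omega T}\right)^2,\quad 1-|c_C(T)|^2\le\left(\frac{2L}{\Omega T}\right)^2 \label{finite}
\end{equation}
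for all $\vec q$, $t$ and $T$.
At $\delta=1/2$, for example, $\Omega T\ge78$ ensures an efficiency of at least $0.99$ at every quasimomentum.

\section{Transport through the Dirac Cone}
Next we remove the distortion and consider a filled band.
The gap now closes at the zone corner, and each coupling vanishes along a line.
We use the same two stages with zero offsets, switching at $t=T/2$, but take
\begin{equation}
x(t)=\left(1+\frac{|t-T/2|}{t_0}\right)^{-3},\quad \Omega t_0=(\Omega T)^{2/3}. \label{power}
\end{equation}
For every $T$ this sweep gives
\begin{equation}
\varepsilon\le\frac{330}{\Omega T},\qquad \max_tN_A(t)\le\frac{330}{\Omega T}. \label{diracup}
\end{equation}
Both powers are optimal. Any protocol with $\Omega T\ge\pi/2$ and $\varepsilon\le1/8$, whatever its offsets, obeys
\begin{equation}
\varepsilon\ge\frac{1}{2\Omega T},\qquad \frac{\varepsilon}{T}\int_0^TN_A\,dt\ge\frac{1}{(4\pi\Omega T)^2}. \label{diraclow}
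\end{equation}
The second inequality shows that an error of order $1/T$ entails a population of at least that order.
The constants in Eqs.~(\ref{diracup}) and (\ref{diraclow}) are not optimized.

The sweep (\ref{power}) hurries through the isotropic point $u=v$ and spends most of its time with one coupling nearly off.
This is where the modes near the zone boundary are transferred.
Its shape depends on $T$, as does the optimal ramp across a quantum critical point \cite{Barankov}.
For counter-intuitive sweeps this dependence is necessary.
Suppose that $E_B=E_C=0$, that $v>0$ for $t<T$, and that $u/v$ is nondecreasing. Then
\begin{equation}
\varepsilon\ge\frac{4}{9\pi\Lambda},\quad \Lambda=\max\Big\{1,\ \inf_{t<T}\Big[\frac{4u}{v}+\Omega(T-t)\Big]\Big\}. \label{shape}
\end{equation}
If $u$ and $v$ are fixed functions of $t/T$, then $\Lambda/T\to0$ and hence $\varepsilon T\to\infty$.
For the sine--cosine sweep $\Lambda=O(\sqrt{\Omega T})$, so its error falls no faster than $T^{-1/2}$.
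Equation~(\ref{power}) thus improves on it by at least a factor of order $\sqrt{\Omega T}$.

\section{Composite Transport}
With $\delta>0$, the error can be reduced much further by repeating the passage.
Composite STIRAP is based on this idea \cite{Torosov,Bruns}.
Here we use Grover's fixed-point recursion \cite{Grover}, which lets us control the intermediate population throughout the sequence.

Let $U_0$ be a sweep of duration $T_0$ with $E_B=E_C=0$ and worst-case error $\varepsilon_0\le1/2$.
Its inverse is available for all momenta at once: run the sweep backward with $E_A\to-E_A$, between two $\pi$ phase shifts of the $A$ sublattice.
Let $R_B$ and $R_C$ shift the phase of $B$ and $C$ by $\pi/3$.
Such shifts are made by offsets while the tunneling is off, and sublattice phase imprinting has been demonstrated in this lattice \cite{Taie2015}.
The protocol defined by
\begin{equation}
U_{l+1}=U_lR_BU_l^{-1}R_CU_l
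\end{equation}
contains $n=3^l$ sweeps at level $l$ and lasts at most $n(T_0+\pi/\Omega)$. It satisfies
\begin{equation}
\varepsilon\le\varepsilon_0^{\,n},\qquad \max_t\|c_A\|\le\eta_0+2\sqrt{\varepsilon_0}, \label{comp}
\end{equation}
where $\eta_0$ is the peak of $\|c_A\|$ in a single sweep.
For the smoothed geodesic sweep, $\sqrt{\varepsilon_0}\ll\eta_0$ at large $T_0$.
The error therefore falls exponentially with the total time, while the peak population stays at essentially its single-sweep value, which can be chosen as small as desired.

Faster than exponential decay is impossible. For a filled band with $0<\delta<1$, every protocol obeys
\begin{equation}
\varepsilon\ge\frac{\delta^4}{8}\exp\left(-\frac{12\,\delta\,\Omega T}{\sqrt{1-\delta^2}}\right). \label{explow}
\end{equation}
The rates in Eqs.~(\ref{comp}) and (\ref{explow}) differ, and we have not determined the best rate.

\section{Conclusion}
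We have found the least intermediate population with which a band of atoms can be carried across a distorted Lieb lattice, together with a sweep that attains it.
The best achievable error is exponentially small in $T$ with distortion and of order $1/T$ without it, so a Dirac cone does not prevent efficient SAP.
These statements concern the homogeneous lattice.
The efficiency measured in Ref.~\cite{Taie} was limited by the harmonic trap, and a test of the long-time laws would call for a flatter confinement.
Extending the bounds to trapped and interacting gases is a natural next step.

\section{Supplementary Information}
We set $\Omega=1$ and $G=(a^2u^2+b^2v^2)^{1/2}$. For arbitrary offsets, the Schr\"odinger equation gives
\begin{equation}
\Big|\frac{d|c_B|}{dt}\Big|\le au|c_A|,\qquad \Big|\frac{d|c_C|}{dt}\Big|\le bv|c_A|. \label{speed}
\end{equation}
For a filled band, $|\cos(q_xd/2)|$ is distributed as $\sin(\pi y/2)\ge y$, with $y$ uniform on $[0,1]$. The same holds independently for $q_z$.

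\subsection{Lower bound on the intermediate population}
We prove Eq.~(\ref{lower}).
Let $|E_j|\le M$ with $M\ge1$, and write $n(t)=\|c_A(t)\|$.
We may pass to a subsequence along which $T\int n^2dt$ converges to its lower limit and is bounded by a constant $K$, since otherwise there is nothing to prove.

Set $\phi_j=\int_0^tE_j\,dt'$ and $\tilde c_j=e^{i\phi_j}c_j$. Then
\begin{equation}
i\dot{\tilde c}_A=a\tilde u\tilde c_B+b\tilde v\tilde c_C,\quad i\dot{\tilde c}_B=a\tilde u^*\tilde c_A,\quad i\dot{\tilde c}_C=b\tilde v^*\tilde c_A, \label{int}
\end{equation}
with $\tilde u=ue^{i(\phi_A-\phi_B)}$ and $\tilde v=ve^{i(\phi_A-\phi_C)}$.
Since $n(0)=0$ and $|\dot n|\le\sqrt2$, the peak $\eta=\max_tn$ obeys $\eta^3/(3\sqrt2)\le\int n^2dt\le K/T$. Hence $\eta\to0$.

\textit{Step 1: all momenta share one dark state parameter.}
Let $m(t)=(|c_B|,|c_C|)$. For $x\in[0,\infty]$, let $m_x=(\cos\theta_x,\sin\theta_x)$ with $\tan\theta_x=ax/b$.
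Divide $[0,T]$ into $\lceil2MT\rceil\le4MT$ equal windows, each of length at most $1/2M$.
In one window put
\begin{equation*}
S=\int(u+v)\,dt\le1,\quad \tilde U=\int\tilde u\,dt,\quad \tilde V=\int\tilde v\,dt.
\end{equation*}
The phases of $\tilde u$ and $\tilde v$ change by at most one radian there, so $|\tilde U|+|\tilde V|\ge S\cos1\ge S/2$.

Within the window, $\tilde c_B$ and $\tilde c_C$ change by at most $\eta/2$ in norm.
Integrating the first of Eqs.~(\ref{int}) over the window therefore gives, at any time $t$ in it,
\begin{equation*}
\|a\tilde U\tilde c_B(t)+b\tilde V\tilde c_C(t)\|\le2\eta+S\eta/2\le3\eta.
\end{equation*}
For $S>0$ choose $x=|\tilde U|/|\tilde V|$, which does not depend on $\vec q$.
We have $(a^2|\tilde U|^2+b^2|\tilde V|^2)^{1/2}\ge\delta S/(2\sqrt2)$.
Hence $w=|c_B|\sin\theta_x-|c_C|\cos\theta_x$ obeys $\|w\|\le9\eta/(\delta S)$.
This $w$ is the component of $m$ perpendicular to $m_x$.
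The parallel component is $(1-|c_A|^2-w^2)^{1/2}\ge1-|c_A|-|w|$, so
\begin{equation}
\|m(t)-m_x\|\le\eta+18\eta/(\delta S). \label{lock}
\end{equation}

Call a window weak if $S<\sqrt\eta$.
The integral of $(u+v)^2\le2(u+v)$ over all weak windows is at most $8MT\sqrt\eta$.
By Eq.~(\ref{speed}) and the Cauchy--Schwarz inequality, the total change of $m$ in all weak windows is at most
\begin{equation*}
\int_{\rm weak}(u+v)\,n\,dt\le(8MK\sqrt\eta)^{1/2}.
\end{equation*}
From any time, go back to the latest window that is not weak, or to $t=0$, where $m=m_0$.
With Eq.~(\ref{lock}), we find that for every $t$ there is an $x$ with
\begin{equation*}
\|m(t)-m_x\|\le R\equiv\eta+\frac{18\sqrt\eta}{\delta}+(8MK\sqrt\eta)^{1/2}\to0.
\end{equation*}

\textit{Step 2: the length of the path.}
The function $h_x=\av{\sin\theta_x}$ increases strictly and continuously from $0$ to $1$.
The function $h(t)=\av{|c_C|}$ is continuous, with $h(0)=0$ and $h(T)\ge1-\varepsilon\to1$.
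Fix points $0=x_0<x_1<\dots<x_r<\infty$, one of which equals $1$.
For large $T$, let $t_i$ be the first time at which $h(t)=h_{x_i}$. These times increase with $i$.

The value of $x$ given by Step 1 at $t_i$ satisfies $|h_x-h_{x_i}|\le R$, so it tends to $x_i$.
Since $a,b\ge\delta$, $m_x$ is continuous in $x$ uniformly in $\vec q$. Thus $\|m(t_i)-m_{x_i}\|\to0$.
Equation~(\ref{speed}) now gives
\begin{equation*}
\int_{t_{i-1}}^{t_i}n\,dt\ge\Big\|\frac{\sin\theta_{x_i}-\sin\theta_{x_{i-1}}}{b}\Big\|-o(1),
\end{equation*}
and the same inequality with $\cos\theta/a$ in place of $\sin\theta/b$.
We use the first form for $x_i\le1$ and the second for $x_i>1$, and sum over $i$.

The sum is the length of polygons inscribed in the curves $\sin\theta_x/b$ and $\cos\theta_{1/x}/a$, with $0\le x\le1$.
These curves are continuously differentiable, with derivatives $k_1$ and $k_2$.
The supremum over the points $x_i$ is therefore $L$, and $\liminf\int n\,dt\ge L$.
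Equation~(\ref{lower}) follows from $T\int n^2dt\ge(\int n\,dt)^2$.

\subsection{Smoothed geodesic sweep}
Put $s=t/T$.
In Eq.~(\ref{geo}), replace each $\|k_j\|$ by a smooth function slightly above it, and $L$ by the resulting length.
Then reparametrize each stage smoothly, with slope at most slightly above one, so that $x$ is constant near both ends of the stage.
This gives a smooth $H(s)$ with $|\partial_sx|\,\|k_j\|\le L+\gamma/2$.
Since $G\ge\delta$, its zero eigenvalue is separated from the others uniformly in $s$ and $\vec q$.

We use the standard adiabatic expansion \cite{Nenciu}.
Set $\psi_0=D$ and solve $H\psi_{l+1}=i\partial_s\psi_l$ recursively.
The component of $\psi_{l+1}$ along $D$ is fixed by $\bra{D}\partial_s\psi_{l+1}\rangle=0$ with zero initial value, which makes the next equation solvable.
The sum $\sum_{l\le r}T^{-l}\psi_l$ satisfies $i\partial_s\psi=TH\psi$ up to the residual $iT^{-r}\partial_s\psi_r$.
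By unitarity, it differs from the true state by $O(T^{-r})$, uniformly in $s$ and $\vec q$.

Where $H$ is constant, induction shows that each $\psi_l$ is a constant multiple of $D$.
The sum thus starts at $\ket{B}$ and ends proportional to $\ket{C}$, so the error is $O(T^{-2r})$ for every $r$.
Solving for $\psi_1$ gives, for any constant $E_A$,
\begin{equation}
c_A=-i\kappa+O(T^{-2}),\qquad \kappa=\dot\theta/G. \label{kappa}
\end{equation}
In stage $j$ we have $\kappa=|\dot x|k_j(x)$, which proves Eq.~(\ref{upper}).
For the sine--cosine sweep, $\kappa(0)=\pi a/(2b^2T)$ gives the values quoted in the main text.

\subsection{Evaluation of the length}
For the worst case, $\|k_1\|=\|k_2\|\equiv f(x)$.
Because $k_1$ is homogeneous of degree $-1$ in $(a,b)$, its maximum has $\min(a,b)=\delta$.
If $a=\delta$, then $k_1$ decreases with $b$ for $b\ge\delta$. We may therefore take $b=\delta$, and
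\begin{equation*}
k_1=\frac{1}{\delta x}\,\frac{z}{(1+z^2)^{3/2}},\qquad z=\frac{ax}{\delta}\in[x,x/\delta].
\end{equation*}
The maximizer $z_*(x)$ is the point of this interval nearest to $1/\sqrt2$. Hence
\begin{equation*}
f(x)=\begin{cases}\delta(\delta^2+x^2)^{-3/2}, & x\le\delta/\sqrt2,\\ 2/(3\sqrt3\,\delta x), & \delta/\sqrt2\le x\le1/\sqrt2,\\ \delta^{-1}(1+x^2)^{-3/2}, & x\ge1/\sqrt2.\end{cases}
\end{equation*}
The three integrals, multiplied by $\delta$, are $1/\sqrt3$, $2\ln(1/\delta)/(3\sqrt3)$ and $1/\sqrt2-1/\sqrt3$. This gives Eq.~(\ref{closed}).

For the filled band we use
\begin{equation*}
\av{(b^2+\xi)^{-1}}=[(1+\xi)(\delta^2+\xi)]^{-1/2}\quad(\xi\ge0).
\end{equation*}
Since $\int_0^1(k_1+k_2)dx=(a^{-2}+b^{-2})^{1/2}$, Minkowski's inequality gives $L^2\ge\av{a^{-2}+b^{-2}}=2/\delta$.
Differentiation in $\xi$ gives $\av{b^{-4}}=(1+\delta^2)/(2\delta^3)$ and $\av{(b^2+\xi)^{-2}}\le(\delta^2+\xi)^{-3/2}$.
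Therefore $\av{k_1^2}\le\av{a^2(\delta^2+a^2x^2)^{-3/2}}$.

For $x\le\delta$ we bound this by $\delta^{-3}$.
For $x\ge\delta$ we use $\delta^2+a^2x^2\ge\delta^{1/3}(ax)^{5/3}$ and $\av{a^{-1/2}}\le2$ to bound it by $2\delta^{-1/2}x^{-5/2}$.
Integrating the square roots gives $L\le2(1+4\sqrt2)/\sqrt\delta$, which proves Eq.~(\ref{filled}).

\subsection{Finite-time estimate}
With zero offsets, the vector
\begin{equation*}
\vec r=(c_B\cos\theta-c_C\sin\theta,\ c_B\sin\theta+c_C\cos\theta,\ ic_A)
\end{equation*}
is real and obeys $\dot{\vec r}=(G,0,\dot\theta)\times\vec r$, the familiar precession picture \cite{Vitanov,Wang}.
The dark state is $(1,0,0)$, and the precession axis is tilted from it by $\arctan\kappa$.
Precession preserves the angle between $\vec r$ and the axis, so this angle changes no faster than the axis turns.

Let ${\rm Var}\,\kappa$ be the total variation of $\kappa$, extended by zero outside $[0,T]$.
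By the triangle inequality for angles, $\vec r$ stays within $\theta(0)+{\rm Var}\,\kappa$ of the dark state. Consequently
\begin{gather}
|c_A(t)|^2,\ \ 1-|c_C(T)|^2\ \le\ \min(1,\Phi)^2,\nonumber\\
\Phi=\theta(0)+[\pi/2-\theta(T)]+{\rm Var}\,\kappa. \label{Phi}
\end{gather}

For the worst-case geodesic sweep, the first two terms vanish and $\kappa=(L/T)k_j/f\le L/T$ is continuous.
The logarithmic derivatives of $k_1$ and $f$ with respect to $x$ are $-3z^2/[x(1+z^2)]$, taken at $z=ax/b$ and $z=z_*$ respectively.
Thus $\partial_x(k_1/f)$ has the sign of $z_*/x-a/b$, and $\partial_x(k_2/f)$ has the sign of $z_*/x-b/a$.
The ratio $z_*/x$ is nonincreasing, from $1/\delta$ to $1$.

For $a\ge b$, $\kappa$ therefore rises and then falls in the first stage, and keeps falling in the second.
The case $a\le b$ is the time reverse.
Hence ${\rm Var}\,\kappa\le2L/T$, which proves Eq.~(\ref{finite}).

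\subsection{Undistorted lattice}
For the sweep (\ref{power}), $|\dot x|=3x^{4/3}/t_0$ and $x(0)=x(T)\le8/T$.
In the first stage, with $z=ax/b$,
\begin{equation*}
\kappa=\frac{3}{t_0\,a^{1/3}b^{2/3}}\,\frac{z^{4/3}}{(1+z^2)^{3/2}}.
\end{equation*}
The last factor has a single maximum, at $z^2=4/5$, and its value is below $0.357$.
In the second stage $a$ and $b$ are exchanged. With $\lambda=2.15\,T^{-2/3}$ we obtain
\begin{equation*}
\Phi\le\frac{8a}{Tb}+\frac{8b}{Ta}+\frac{\lambda}{a^{1/3}b^{2/3}}+\frac{\lambda}{a^{2/3}b^{1/3}}.
\end{equation*}
We truncate each term at $1$ and bound $a$ and $b$ below by independent uniform variables $y_1$ and $y_2$.
Each of the first two terms has mean square at most $\int_0^\infty\min(1,8/Ty)^2dy=16/T$.
Each of the last two has mean square at most
\begin{equation*}
\int_0^1\!dy_1\!\int_0^\infty\!dy_2\,\min\big(1,\lambda^2y_1^{-2/3}y_2^{-4/3}\big)=8\lambda^{3/2}<\frac{25.3}{T}.
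\end{equation*}
Minkowski's inequality gives $\av{\min(1,\Phi)^2}\le(8+2\sqrt{25.3})^2/T<330/T$. With Eq.~(\ref{Phi}), this proves Eq.~(\ref{diracup}).

For the lower bounds, note that the density of $a$ on $[0,1]$ is at least $2/\pi$.
Equation~(\ref{speed}) and $|c_A|^2\le1-|c_B|^2$ give $|c_B(T)|\ge\cos(aT)$ for $aT\le\pi/2$. Hence
\begin{equation*}
\varepsilon\ge\frac2\pi\int_0^{\pi/2T}\cos^2(aT)\,da=\frac1{2T}.
\end{equation*}
Next, a fraction at least $8\varepsilon$ of the modes has $a\le4\pi\varepsilon$, while a fraction at most $4\varepsilon$ has $|c_B(T)|>1/2$.
For the remaining fraction, at least $4\varepsilon$, Eq.~(\ref{speed}) requires $\int|c_A|dt\ge1/(8\pi\varepsilon)$.
By the Cauchy--Schwarz inequality, $T^{-1}\int N_A\,dt\ge4\varepsilon/(8\pi\varepsilon T)^2$. This proves Eq.~(\ref{diraclow}).

Finally, let $E_B=E_C=0$. Then $\dot c_B=(au/bv)\,\dot c_C$ exactly.
If $u/v$ is nondecreasing, integration by parts gives $|c_B(t)-1|\le2au(t)/[bv(t)]$.
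After time $t$, $|c_B|$ can fall by at most $a(T-t)$.
For $b\ge1/2$, which holds for $2/3$ of the values of $q_z$, we obtain $|c_B(T)|\ge1-a\Lambda$. Thus
\begin{equation*}
\varepsilon\ge\frac23\cdot\frac2\pi\int_0^{1/\Lambda}(1-a\Lambda)^2da=\frac{4}{9\pi\Lambda},
\end{equation*}
which is Eq.~(\ref{shape}).
For the sine--cosine sweep, use $u/v\le2T/[\pi(T-t)]$ at $T-t=\sqrt T$.

\subsection{Composite sequence}
Conjugation by ${\rm diag}(-1,1,1)$ reverses both couplings.
Together with $E_A\to-E_A$ it turns $H$ into $-H$, which justifies the inverse sweep.
All phase shifts between two successive sweeps can be applied together within a time $\pi$, using offsets of size at most $1$.

Fix $\vec q$ and put $\omega=e^{i\pi/3}$.
Let $\chi$ be the part of $U_l\ket{B}$ orthogonal to $\ket{C}$, with squared length $\varepsilon_l$.
The corresponding part of $U_{l+1}\ket{B}$ is
\begin{equation*}
[\omega+(\omega-1)^2(1-\varepsilon_l)]\chi=\omega\varepsilon_l\chi,
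\end{equation*}
so $\varepsilon_{l+1}=\varepsilon_l^3$, as in Ref.~\cite{Grover}.

The input to $U_l^{-1}$ is $\omega U_l\ket{B}+(1-\omega)\chi$.
The first term retraces the populations of $U_l$ backward, and the second has length $\sqrt{\varepsilon_l}$ at all times.
Likewise, the input to the last $U_l$ is $\omega^2\ket{B}$ plus a vector of length $\sqrt{\varepsilon_l}$.
The peak of $\|c_A\|$ therefore grows by at most $\varepsilon_0^{3^l/2}$ from level $l$ to level $l+1$.
These increments sum to at most $2\sqrt{\varepsilon_0}$, which proves Eq.~(\ref{comp}).

\subsection{Limit on the exponential decay}
Fix $q_z$.
The amplitude $c_B(T)$ is an even entire function of $a$.
It has modulus one at $a=0$, and it is bounded by $e^{T|{\rm Im}\,a|}$ because the anti-Hermitian part of $H$ has norm at most $|{\rm Im}\,a|$.
With $k=q_xd$ we have $a^2=\delta^2+(1-\delta^2)\cos^2(k/2)$, so $c_B(T)=\sum_lF_le^{ilk}$ is entire and periodic in $k$.

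The coupling $a$ vanishes at $k=\pi+i\beta$, where $\tanh(\beta/2)=\delta$.
Since $|{\rm Im}\sqrt{\zeta^2+\delta^2}|\le|{\rm Im}\,\zeta|$ for complex $\zeta$, on the lines ${\rm Im}\,k=\pm2\beta$ we have
\begin{equation*}
|{\rm Im}\,a|\le\sqrt{1-\delta^2}\,\sinh\beta=\frac{2\delta}{\sqrt{1-\delta^2}}\equiv\nu.
\end{equation*}
Parseval's identity on these lines gives $\sum_l|F_l|^2e^{4|l|\beta}\le2e^{2\nu T}$.
We now evaluate the series at $k=\pi+i\beta$ and use $\sum_le^{-|l|\beta}=1/\delta$.
The Cauchy--Schwarz and H\"older inequalities give
\begin{align*}
1&\le\Big(\sum_l|F_l|e^{|l|\beta}\Big)^2\le\frac1\delta\sum_l|F_l|^2e^{3|l|\beta}\\
&\le\frac1\delta\Big(\sum_l|F_l|^2\Big)^{1/4}\big(2e^{2\nu T}\big)^{3/4}.
\end{align*}
The average of $|c_B(T)|^2$ over $q_x$ is $\sum_l|F_l|^2$, which is thus at least $\delta^4e^{-6\nu T}/8$.
Averaging over $q_z$ proves Eq.~(\ref{explow}).

\end{document}
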